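\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\E}{\mathcal E}

\title{\large\bf Complete Fivebrane Backgrounds for\\ Four-dimensional Non-critical Superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We obtain an infinite-dimensional family of smooth, complete, four-dimensional $N=2$ backgrounds with torsion and positive central charge deficit. They are dual to K\"ahler backgrounds with dilaton, and describe fivebranes placed at the tip of the cigar on the zeros of an entire function. We prove that the function determines the background, and that a background exists exactly when the function passes an explicit growth test. Under two conditions on the length of the Killing vector, we classify the complete backgrounds of this type.
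\end{abstract}

\section{Introduction}

Four-dimensional string backgrounds with $N=2$ world-sheet supersymmetry have been understood locally for a long time. For chiral and twisted chiral superfields, the one-loop field equations were reduced in \cite{L,KKL} to equations for one potential. There it was shown that the dilaton of a K\"ahler background generates a Killing symmetry, and duality was used to produce solutions with torsion. The explicit duals of the K\"ahler solutions in \cite{L} have $U(2)$ symmetry and are singular. Complete solutions with many throats are provided by the axionic instantons of \cite{CHS}. These have central charge deficit $\delta c=0$ and come from a linear equation.

The global problem has since been studied under the name of steady generalized K\"ahler--Ricci solitons. The compact four-dimensional solutions are classified \cite{compact}. By \cite{ABSU}, a four-dimensional solution is given by a generalized Gibbons--Hawking ansatz, or is a deformation of a toric K\"ahler soliton, or has split tangent bundle. Complete solutions of the first kind were constructed and, under curvature and finiteness assumptions, classified in \cite{SU}, again through a linear equation. Complete solutions of the second kind were constructed in \cite{ABSU}. The third kind, which these results leave out, is the sigma model with one chiral and one twisted chiral field. Gauge theories are expected to flow to non-critical models of this kind \cite{GLSM}. However, the complete four-dimensional solutions with $\delta c>0$ known to us all have two commuting isometries and at most two ends.

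Here we treat the third kind when $\delta c>0$ and the field equations force only one isometry. The equation is then non-linear in three variables. We find all its solutions which approach the linear dilaton vacuum with a Killing circle no longer than its limiting value. In particular, for every $k>0$ and every entire function $F$ of order less than two, there is a complete background with $\delta c=6/k$ on
\begin{equation}
M_F=\C^2\setminus\{(\zeta,v):\ \zeta=0,\ F(v)=0\}, \label{MF}
\end{equation}
with a throat of fivebrane charge $n$ at each zero of order $n$. At order two there is a sharp threshold, which we determine.

The main tool is a sharp differential Harnack inequality, in the spirit of Li and Yau \cite{LY}. The growth test is an analogue of Petrovsky's test for the heat equation \cite{P}. As in \cite{L}, we work to lowest order in $\alpha'$.

\section{$N=2$ Backgrounds with One Isometry and their Duals}

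With $f=2\Phi$ and $H$ closed, the field equations are
\begin{equation}
\Ric-\tfrac14H^2+\mathrm{Hess}\,f=0,\qquad d^*(e^{-f}H)=0. \label{beta}
\end{equation}
They imply that $\lambda=|df|^2-\Delta_gf-\frac16|H|^2$ is constant, and $\delta c=\frac32\alpha'\lambda$.

For one chiral and one twisted chiral field, the target has commuting complex structures $I\neq\pm J$, and locally \cite{GHR}
\begin{equation}
g=A\,(dt^2+d\theta^2)+B\,|dv|^2,\qquad H=-d^c_I\omega_I=d^c_J\omega_J. \label{metric}
\end{equation}
Here $t+i\theta$ is holomorphic for both structures, while $v=x+iy$ is holomorphic for $I$ and antiholomorphic for $J$. From now on $\nabla$, $\Delta$ and $*$ refer to the flat $v$-plane, and $u=\log(B/A)$.

Let $\vartheta$ be the Lee form, which is the same for $I$ and $J$, and put $V=\frac12(\vartheta-df)^\sharp$. Equations (\ref{beta}) hold if and only if $V$ is $I$-holomorphic, $\xi=IV$ is Killing, and $L_V\omega_I$ equals the $(1,1)$ part of the Bismut--Ricci form (\cite{SU}; see \cite[Proposition 2.2]{ABSU}). The same is true for $J$. We consider backgrounds of \emph{rank one}: $V\not\equiv0$ is tangent to the leaves $v=\mathrm{const}$, so that $IV=JV$.

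Where $V\ne0$ we can choose coordinates with $V=\partial_t$ and $\xi=\partial_\theta$. Then $\vartheta=(\log B)_t\,dt+d_v\log A$, and the definition of $V$ says that
\[
f=\log A-p(t),\qquad u_t+p'(t)=2A
\]
for some function $p$. The $(1,1)$ part of the Bismut--Ricci form is $\frac12u_{tt}\,dt\wedge d\theta-\frac12\Delta u\,dx\wedge dy$ \cite{S}. The remaining equations are therefore $u_{tt}=2A_t$ and $\Delta u=-2B_t$. Hence $p'$ is constant, and substitution gives $\lambda=2p'$.

For $\delta c>0$ we rescale the metric and shift $t$ so that $p=2t$. The physical $g$ and $H$ are $k\alpha'$ times ours, with $\delta c=6/k$. Introduce
\[
\zeta=e^{t+i\theta},\qquad s=|\zeta|^2,\qquad w=u+2t,\qquad G=e^w .
\]
Then $A=sw_s$ and $B=G_s$, and the background is
\begin{equation}
g=w_s\big(|d\zeta|^2+e^w|dv|^2\big),\qquad e^{2\Phi}=w_s,\qquad H=\pm\tfrac12\,d(*d_vw)\wedge d\theta, \label{fields}
\end{equation}
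where
\begin{equation}
\E[w]:=\Delta w+4s\,(e^w)_{ss}=\Delta u+(e^u)_{tt}+2(e^u)_t=0. \label{pde}
\end{equation}
Conversely, every solution with $w_s>0$ gives a background, because $dH=0$ is the $t$-derivative of (\ref{pde}). This local reduction goes back, in superspace form, to \cite{KKL}. Without its last term, (\ref{pde}) is the continual Toda equation.

Duality along $\xi$ gives, with $Z=\frac12w+i\tilde\theta$,
\[
\tilde g=A^{-1}|dZ-w_v\,dv|^2+B|dv|^2,\qquad \tilde H=0,\qquad\tilde\Phi=-t .
\]
Equation (\ref{pde}) says that $\tilde g$ is K\"ahler, and $2\tilde\Phi=\log\det\tilde g_{i\bar\jmath}-Z-\bar Z$. Thus our spaces are duals of the K\"ahler backgrounds of \cite[Section 3]{L}, taken along the isometry generated by the dilaton, with no further symmetry assumed.

The solution $G=s$ is the flat linear dilaton vacuum, and $G=1+s$ is the cigar \cite{W} times a plane. We call a smooth solution of (\ref{pde}) on $\C\times\{s>0\}$ \emph{admissible} if
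\[
0<A\le1,\qquad \lim_{s\to\infty}G/s=1\quad\text{for each }v .
\]
Nothing is assumed for $v\to\infty$ or $s\to0$. Our result is the following.

\medskip\noindent{\bf Theorem.} {\it
{\rm(a)} Let $M$ be a connected, complete background of the form {\rm(\ref{metric})} and of rank one, with $\lambda=4$. Suppose that $|\xi|\le1$, and that $\int^\infty(1-|\xi|^2)\,dt<\infty$ along one flow line of $V$. Then the universal cover of $\{\xi\neq0\}$ is $\R_t\times\R_\theta\times\C$, with the fields of an admissible solution.

{\rm(b)} The map $w\mapsto w_0=\lim_{s\to0}w$ is a bijection from the admissible solutions onto the subharmonic functions on $\C$, including $-\infty$, which satisfy
\begin{equation}
\int_1^\infty \exp\Big(-a\,\frac{\rho(m)^2}{m}\Big)\frac{dm}{m}<\infty\quad\text{for every }a>1, \label{test}
\end{equation}
where $\rho(m)=\inf\{|v|:w_0(v)\ge m\}$.

{\rm(c)} The fields {\rm(\ref{fields})} of an admissible solution extend to a smooth complete background on an open subset of $\C^2$, with all physical $H$-fluxes in $4\pi^2\alpha'\mathbb Z$, if and only if $w_0=\frac1k\log|F|^2$ with $F$ entire. The space is then $M_F$, and a zero of order $n$ gives an end with $n$ units of flux.}
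\medskip

Since $u_t=-2(1-|\xi|^2)$, the integral condition in (a) means that the $v$-directions do not collapse at weak coupling. Section 3 proves (a), the necessity of (\ref{test}) and uniqueness. Section 4 proves existence, and Section 5 proves (c).

\section{Complete Spaces and their Asymptotic Regions}

Let $M$ be as in (a). The commuting fields $V$ and $\xi$ are bounded, hence complete. Their zero set is a proper analytic subset, and on its complement $dt$ and $d\theta$ are globally defined closed forms. The flows therefore identify the universal cover of the complement with $\R^2\times\Sigma$, where $\Sigma$ is a simply connected Riemann surface.

The level sets of $e^{2t}=|\xi|^2e^{-f}$ are closed in $M$. So $B|dv|^2$ is complete on $\Sigma$ for every $t$, and so is the larger metric $e^u|dv|^2$. As $|u_t|\le2$, the metric
\[
h=dt^2+e^u|dv|^2
\]
is complete on $\R\times\Sigma$. For an admissible solution $h$ is also complete, because $u\ge0$. The arguments below apply to both situations.

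\paragraph{The Harnack inequality.}
Put $Y=1-A=-\frac12u_t$, and let $D$ be the covariant derivative of $h$. The $t$-derivative of (\ref{pde}) is $\Delta A+B_{tt}=0$, that is,
\begin{equation}
\Delta_hA=2(Y-A)A_t-4AY^2. \label{Aeq}
\end{equation}
By the strong maximum principle, either $Y\equiv0$ or $Y>0$. In the first case $u$ is harmonic and independent of $t$, and we have the flat vacuum. So assume $Y>0$, and define
\[
\ell=\log(A/Y),\qquad\varphi=\ell-t,\qquad P=|D\varphi|^2,\qquad Q=P-1 .
\]
We claim that $Q\le0$. From $dA=AY(d\varphi+dt)$, (\ref{Aeq}) and $\Delta_ht=-2Y$ we obtain
\begin{equation}
\Delta_h\varphi=(A-Y)Q-2Y. \label{phieq}
\end{equation}
The slices $t=\mathrm{const}$ are umbilic with principal curvature $-Y$. By (\ref{pde}), their Gauss curvature is $A_t-2AY$. The Gauss--Codazzi equations give
\begin{align}
\Ric_h&=-2Yh+2AY\,dt^2-(dA\otimes dt+dt\otimes dA)\nonumber\\
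&=-2Yh-AY(d\varphi\otimes dt+dt\otimes d\varphi). \label{ric}
\end{align}
Insert (\ref{phieq}) and (\ref{ric}) in Bochner's formula. The terms $\pm2AYP\varphi_t$ cancel, leaving
\[
\tfrac12\Delta_hQ=|D^2\varphi|^2+(A-Y)\,D\varphi\cdot DQ+2AYP^2-2YP .
\]
Moreover, (\ref{phieq}) and $A+Y=1$ give the identity
\[
\tfrac12(\Delta_h\varphi)^2+2AYP^2-2YP=\tfrac12Q^2 .
\]
Where $Q>0$, let $\chi=D^2\varphi(D\varphi,D\varphi)/P$. Then $|\chi|\le|DQ|/(2\sqrt P)$ and $|\Delta_h\varphi|\le2P$. Taking the trace on the plane orthogonal to $D\varphi$, we have
\[
|D^2\varphi|^2\ge\tfrac12(\Delta_h\varphi-\chi)^2\ge\tfrac12(\Delta_h\varphi)^2-\sqrt P\,|DQ| .
\]
Consequently
\begin{equation}
\Delta_hQ\ge Q^2-4\sqrt P\,|DQ|\qquad\text{where }Q>0. \label{Qeq}
\end{equation}

No curvature assumption is needed to use this. The first line of (\ref{ric}) gives $\Ric_h+L_{A\partial_t}h\ge-2h$. Along a unit speed geodesic $\gamma$, therefore, $\Ric_h(\dot\gamma,\dot\gamma)\ge-2-2\langle A\partial_t,\dot\gamma\rangle'$, and $|A\partial_t|\le1$. Apply the second variation formula on the last unit interval of a minimizing geodesic, and integrate this derivative by parts. It follows that the distance $r$ from a point satisfies $\Delta_hr\le C$ for $r\ge1$, in the barrier sense.

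Thus the Omori--Yau principle \cite{OY} holds. The function $X=(2+Q)^{-1/2}$ has a minimizing sequence along which $DX\to0$ and $\liminf\Delta_hX\ge0$. But (\ref{Qeq}) implies
\[
\frac{Q^2}{(2+Q)^2}\le8|DX|+6|DX|^2-2X\Delta_hX\qquad\text{where }Q>0,
\]
which excludes $\sup Q>0$. We have proved
\begin{equation}
e^{-u}|\nabla\ell|^2\le\ell_t\,(2-\ell_t). \label{harnack}
\end{equation}
Equality holds for the cigar. Since $A_t=AY\ell_t$ and $B_t=-e^uAY(2-\ell_t)$, we get
\begin{equation}
0\le A_t\le2A,\qquad\Delta w=-2B_t\ge0,\qquad|\nabla A|^2\le-A_tB_t. \label{mono}
\end{equation}
These inequalities hold trivially when $Y\equiv0$. In particular $w_0$ is a decreasing limit of subharmonic functions, so it is subharmonic or identically $-\infty$.

\paragraph{The weak coupling region.}
For $t_1<t_2$, the relation $\nabla u_t=2\nabla A$, (\ref{mono}) and the Cauchy--Schwarz inequality give
\begin{equation}
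|\nabla u(t_2)-\nabla u(t_1)|^2\le4\big(A(t_2)-A(t_1)\big)\big(B(t_1)-B(t_2)\big). \label{two}
\end{equation}
By hypothesis $u_\infty=\lim_{t\to\infty}u$ is finite at one point. By (\ref{two}) it is finite everywhere. Hence $Y$ decreases to zero, and $u\to u_\infty$ in $C^1_{\rm loc}$. Integrating $\Delta u=-2B_t$ over $[T,T+1]$ and letting $T\to\infty$ shows that $u_\infty$ is harmonic. So $e^{u_\infty}|dv|^2$ is flat.

We use local coordinates in which $u_\infty=0$. Then $u$ is a positive function on $\R\times\Sigma$, we have $B\ge1$, and (\ref{two}) gives $|\nabla u|^2\le4Y(B-1)\le4Y(e^u-1)$. Also $Y=1-Be^{-u}\le e^u-1$. For $z=\log(1-e^{-u})$ this means
\begin{equation}
|\nabla z|^2\le-2z_t\le4. \label{z}
\end{equation}
At each point $z\to-\infty$ as $t\to\infty$. On any path of finite flat length, (\ref{z}) therefore gives $z\le-1$ for some large $t$. The path then has finite length in the complete metric $e^u|dv|^2$. Hence the flat metric is complete and $\Sigma=\C$. This proves (a).

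Along a line with $dv/dt=q$, (\ref{z}) gives $dz/dt\le\frac12|q|^2$. Thus $z(v,T)\le z(0,T/2)+|v|^2/T$. Setting $R(T)^2=\frac12T\,|z(0,T/2)|$, we conclude that
\begin{equation}
\sup_{|v|\le R(T)}u(v,T)\to0,\qquad R(T)^2/T\to\infty\qquad(T\to\infty). \label{par}
\end{equation}

\paragraph{Necessity of the growth test.}
We may assume that $w_0$ is unbounded above. Given $a>1$, choose $\eta>0$ and $L>1$ with $e^{2\eta}L/(L-1)<a$. For large $t$ let
\[
N=\min\Big\{\frac{|v|^2}{2(t'-t)}\ :\ t<t'\le Lt,\ \ u(v,t')\ge\eta\Big\}.
\]
Since $u\ge w_0-2t'$, the set is non-empty, and
\begin{equation}
N\le\frac{\rho(m)^2}{2(L-1)t},\qquad m=2Lt+\eta. \label{N}
\end{equation}
By (\ref{par}), every competitor has $|v|^2>t'$ and $u(v,|v|^2)\le\eta/2$. In particular the minimum is attained, say at $(v,t')$. As $Y=-\frac12u_t$ decreases with $t$,
\[
Y(v,t')\ge\frac{\eta}{4|v|^2}\ge\frac{\eta}{8LtN}.
\]
By minimality, $u\le\eta$ on the segment from $(0,t)$ to $(v,t')$. There (\ref{harnack}) gives $d\ell/dt\ge-\frac12e^\eta|dv/dt|^2$, so $\ell(0,t)\le\ell(v,t')+e^\eta N$. Since $A(0,t)\to1$, there are constants $c,c'>0$ independent of $t$ with
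\[
Y(0,t)\ge\frac{c}{tN}\exp(-e^\eta N)\ge\frac{c'}{t}\exp(-e^{2\eta}N)\ge\frac{c'}{t}\exp\Big(-a\frac{\rho(m)^2}{m}\Big).
\]
The last step uses (\ref{N}). Now $\int^\infty Y(0,t)\,dt<\infty$ proves (\ref{test}).

\paragraph{Uniqueness.}
Let $w_1,w_2$ be admissible, with the same $w_0$. On $|v|<R$ the function $\Lambda_R=(1-|v|^2/R^2)^{-2}$ satisfies
\begin{equation}
\Delta\log\Lambda_R=8\Lambda_R/R^2,\qquad|\nabla\log\Lambda_R|^2\le16\Lambda_R/R^2. \label{Lam}
\end{equation}
Fix $\gamma>1$, and put $\sigma=\gamma\Lambda_R$ and $\hat w(v,s)=w_2(v,\sigma s)$. Evaluating the quantities belonging to $w_2$ at $(v,\sigma s)$, we find
\begin{align*}
\E[\hat w]&=(1-\sigma)\Delta w_2+2\nabla A\cdot\nabla\log\sigma+\tfrac12A_t|\nabla\log\sigma|^2+A\,\Delta\log\sigma\\
&\le A\Big(\Delta\log\sigma+\frac{\sigma}{\sigma-1}|\nabla\log\sigma|^2\Big)\le\frac{C_\gamma\,\sigma A}{R^2}.
\end{align*}
Here we used $A_t\le2A$ and $|\nabla A|^2\le A\,\Delta w_2$, from (\ref{mono}).

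Take $T$ large, $R=R(T)$ as in (\ref{par}) for $w_1$, and
\[
S=e^{2T},\qquad W=\log(\gamma S),\qquad c=C_\gamma/(4R^2),\qquad\bar w=(1-c)\hat w+cW .
\]
(If $w_1$ is the vacuum, take $R=T$.) Since $e^{\hat w}$ is concave in $s$ and $B\ge1$, wherever $\hat w\le W$ we have
\[
\frac{\E[\bar w]}{1-c}=\Delta\hat w+e^{\bar w-\hat w}\big(4s(e^{\hat w})_{ss}-4c\sigma AB\big)\le\E[\hat w]-4c\sigma A\le0 .
\]
By (\ref{par}), $w_1<W$ for $|v|\le R$, $s\le S$. So at points of this cylinder where $w_1>\bar w$, we have $\hat w<W$, and hence $\Lambda_Rs<S$. Kato's inequality, applied separately in $v$ and in $s$, gives
\[
\Delta(w_1-\bar w)_++4s\,\partial_s^2(e^{w_1}-e^{\bar w})_+\ge0 .
\]
Both positive parts have compact support in $|v|<R$, locally uniformly in $s>0$. Therefore $\int(e^{w_1}-e^{\bar w})_+\,dx\,dy$ is a convex function of $s$. It vanishes at $s=S$. It tends to zero as $s\to0$ by dominated convergence, since $\bar w\to(1-c)w_0+cW\ge w_0$. So it vanishes identically, and
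\[
w_1(0,s)\le(1-c)\,w_2(0,\gamma s)+cW .
\]
As $T\to\infty$, both $c$ and $cW$ tend to zero by (\ref{par}). Letting $\gamma\to1$ gives $w_1\le w_2$ at $v=0$. The origin and the order of the two solutions were arbitrary, so $w_1=w_2$.

\section{Construction of the Backgrounds}

For $w_0\equiv-\infty$ we take $G=s$. Otherwise let $w_0$ be subharmonic and satisfy (\ref{test}). For $j\ge2$ let $w_0^j$ be its radial mollification at radius $1/j$. These functions are smooth and subharmonic, and they decrease to $w_0$.

On the cylinder $Z_j=\{|v|\le j,\ 1/j\le s\le j\}$ we solve (\ref{pde}) in the form
\[
\nabla\cdot\big((sG_j)^{-1}\nabla G_j\big)+4\,\partial_s^2G_j=0,\qquad G_j=e^{w_0^j}+s\ \text{ on }\partial Z_j .
\]
To do so, replace $G_j$ in the coefficient by a continuous function lying between the extremes of the boundary data. The solution of the resulting linear problem lies between the same extremes and obeys a uniform global H\"older bound \cite[Theorem 8.29]{GT}. Schauder's fixed point theorem gives a solution, which is smooth in the interior. We extend it by $e^{w_0^j}+s$ outside $Z_j$.

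\paragraph{Concavity.}
On $Z_j$ the function $G_j$ is concave in $s$. We use a variant of Korevaar's argument \cite{K}. If concavity fails, maximize
\[
\log\frac{pG_j(v,s_1)+(1-p)G_j(v,s_2)}{G_j(v,s_*)}+\delta|v|^2,\qquad s_*=ps_1+(1-p)s_2,
\]
over $v$, $s_1\le s_2$ and $0\le p\le1$. For small $\delta>0$ the quotient exceeds one at the maximum, so $|v|<j$ and $s_1<s_*<s_2$.

Varying $s_*$ shows that $\partial_s^2G_j\ge0$ at $s_*$, hence $\Delta\log G_j\le0$ there. Varying an interior $s_i$ with $s_*$ fixed shows that the graph lies below the line of the chord near $s_i$. Hence $\Delta\log G_j\ge0$ at $s_i$, and the boundary data give the same inequality if $s_i$ is an endpoint. The pointwise inequality $\Delta\log(\cdot)\ge0$ is preserved under positive sums. The maximized function thus has Laplacian at least $4\delta$, a contradiction.

In particular $G_j\ge e^{w_0^j}+s$ everywhere.

\paragraph{A local upper bound.}
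Let $\mathcal D$ be the closed disc of radius $d$ about $v$. For $0<s\le S$ we claim
\begin{equation}
G_j(v,s)\le\max_{\mathcal D}e^{w_0^j}+\frac sS\max_{\mathcal D}G_j(\cdot,S)+\frac{2s}{d^2}\log\frac Ss. \label{local}
\end{equation}
Let $\bar G$ be the right side multiplied by $\Lambda_d(\cdot-v)$. By (\ref{Lam}), $\log\bar G$ solves (\ref{pde}), and $\bar G_{ss}<0$. The quotient $G_j/\bar G$ is at most one near $\partial\mathcal D$, at $s=S$, and outside the interior of $Z_j$. At a maximum greater than one we would have $\Delta\log G_j\le\Delta\log\bar G$ and $\partial_s^2G_j<\bar G_{ss}$. This contradicts (\ref{pde}) and proves (\ref{local}).

\paragraph{The bound at weak coupling.}
Fix $\epsilon>1$. The test (\ref{test}) still holds for $\tilde\rho(m)=\min(\rho(m),m^{2/3})$. Put $m_n=(1+\delta)^n$ and $r_n=(1-2\delta)\tilde\rho(m_n)$. Split the integral at the points $m_n$ and use the monotonicity of $\tilde\rho$. For small $\delta>0$ this gives
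\begin{equation}
\sum_n\exp(-b\,r_n^2/m_{n+1})<\infty\qquad\text{for some }0<b<\epsilon. \label{sum}
\end{equation}
Thus $r_n^2/m_n\to\infty$, while $r_n/m_n\to0$. We keep only $n\ge n_0$, with $n_0$ so large that $r_n^2\ge m_{n+1}$, $\delta\tilde\rho(m_n)\ge1$, and the following numbers are defined:
\[
\alpha_n=2\epsilon r_n/m_{n+1},\qquad\epsilon\beta_n(2-\beta_n)=\alpha_n^2,\qquad0<\beta_n<1 .
\]
With the modified Bessel function $I_0$, set
\[
\psi_n(v,t)=e^{\beta_n(m_{n+1}/2-t)}\,\frac{I_0(\alpha_n|v|)}{I_0(\alpha_nr_n)},\qquad
\Omega=\bigcup_{n\ge n_0}\{|v|\le r_n,\ 2t\ge m_n\}.
\]
We have $\beta_n\sim\alpha_n^2/(2\epsilon)$, and $\log I_0(x)\sim x$ at infinity. So $\log\psi_n(0,0)\sim-\epsilon r_n^2/m_{n+1}$, and $\sum\psi_n(0,0)<\infty$ by (\ref{sum}). Hence $\psi=C\sum\psi_n$ converges smoothly on compact sets, and
\begin{equation}
\Delta\psi=-\epsilon(\psi_{tt}+2\psi_t)>0. \label{psi}
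\end{equation}

At each point of $\partial\Omega$ off the bottom disc, some $\psi_n$ is at least one. We can therefore fix $C$ so that $\psi\ge1$ on $\partial\Omega$. On $\Omega$ we have $w_0^j\le2t$. Since $e^{2t}\psi$ increases with $t$, it follows that
\begin{equation}
e^{w_0^j-2t}\le\psi\qquad\text{on }\Omega. \label{out}
\end{equation}
For $|v|^2\le t$ we have $\psi_n\le\psi_n(0,0)\exp(\alpha_n\sqrt t-\alpha_n^2t/(2\epsilon))$. The exponent is at most $\epsilon/2$ and tends to $-\infty$ with $t$. So $\psi\to0$ uniformly on this paraboloid. Choose $t_0$ such that $\Pi=\{|v|^2\le t,\ t\ge t_0\}$ lies in $\Omega$ and $\psi\le\frac12$ on $\Pi$.

Let $\Xi=G_j/s$ and $K_j=\sup_\Pi\Xi$, which is finite. Every point of $\Omega$ satisfies $|v|\le r_n$ and $m_n\le2t\le m_{n+1}$ for some $n$. Apply (\ref{local}) there, with $d=\delta\tilde\rho(m_n)$ and $\frac12\log S=\max(t_0,\tilde\rho(m_n)^2)$. On the disc $w_0^j\le m_n$, and the top of the cylinder lies in $\Pi$. We obtain
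\[
\Xi\le K_j+C_0\ \text{ on }\Omega,\qquad C_0=1+4\max(t_0,\delta^{-2}).
\]
This improves to
\begin{equation}
\Xi\le\epsilon+(K_j+C_0)\psi\qquad\text{on }\Omega. \label{global}
\end{equation}
Indeed, (\ref{global}) holds on $\partial\Omega$, and by (\ref{out}) it holds outside the interior of $Z_j$. Suppose that the difference of the two sides has a positive maximum elsewhere, and apply $\Xi^{-1}\Delta+\partial_t^2+2\partial_t$ at that point. On $\Xi$ this operator gives $|\nabla\log\Xi|^2\ge0$, by (\ref{pde}). On $\psi$ it is negative, by (\ref{psi}) and $\Xi>\epsilon$. This is impossible at a maximum.

Restricting (\ref{global}) to $\Pi$ gives $K_j\le2\epsilon+C_0$, independently of $j$.

\paragraph{The limit.}
Now (\ref{local}) bounds $G_j$ locally uniformly from above, and $G_j\ge s$. By the interior De Giorgi and Schauder estimates, a subsequence converges smoothly on $\C\times\{s>0\}$ to a solution $G$. It is concave in $s$, and $G\ge e^{w_0}+s$. These two facts give $1\le G_s\le G/s$, hence $0<A\le1$.

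The $G_j$ do not depend on $\epsilon$, so (\ref{global}) gives $\limsup_{s\to\infty}G/s\le\epsilon$ for every $\epsilon>1$. Thus $G$ is admissible. Finally, (\ref{local}) passes to the limit, with $G$ and $w_0$ in place of $G_j$ and $w_0^j$. Let $s\to0$ and then $d\to0$. Upper semicontinuity of $w_0$ gives $G(v,0+)=e^{w_0(v)}$. This completes the proof of (b).

\section{Non-singular Spaces with Fivebranes}

The vacuum corresponds to $F\equiv0$. For any other admissible solution write $\Delta w_0=4\pi\mu$, and let $K$ be the support of the measure $\mu$.

\paragraph{The tip.}
The fields extend smoothly across $(0,v)$ exactly when $v\notin K$. If they extend, then $w=\log B-2\Phi$ is smooth there, and $\Delta w=-2B_t$ vanishes at $\zeta=0$. So $w_0$ is harmonic near $v$.

Conversely, suppose that $w_0$ is harmonic near $v$. Equation (\ref{pde}) is invariant under holomorphic changes of $v$ when $G|dv|^2$ is treated as a metric, so we may arrange $w_0=0$ locally. By Dini's theorem $G$ is continuous up to $s=0$. The proof of (\ref{local}) then applies directly to $G$ and gives
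\[
G=1+sq,\qquad0\le q\le C\log(1/s)\quad\text{for small }s .
\]
Write $s=|X|^2$ with an auxiliary variable $X\in\R^4$. Then (\ref{pde}) becomes the uniformly elliptic equation
\[
\nabla\cdot(G^{-1}\nabla q)+\Delta_Xq=0\qquad(X\ne0).
\]
A cut-off at $|X|\sim\delta$ contributes $O(\delta^2\log^2\delta)$ to Caccioppoli's inequality. Hence $q$ is an $H^1_{\rm loc}$ weak solution across $X=0$. It is H\"older continuous by De Giorgi's theorem, and then smooth by Schauder theory, since $G=1+|X|^2q$.

Restricting $X$ to a plane shows that $G$ and $G_s=q+\frac12X\cdot\partial_Xq$ are smooth in $(\zeta,v)$. Also $G_s>0$ at the tip, because $B\ge1$ in the original coordinate. So $g$, $\Phi$, $I$ and $J$ extend smoothly, and with them $H$ and the field equations.

\paragraph{Flux and completeness.}
Let $\mathcal D$ be a disc whose boundary misses $K$. By (\ref{fields}) and Stokes' theorem, the physical flux through the boundary of $\{|\zeta|\le1\}\times\mathcal D$ is, up to orientation,
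\begin{equation}
k\alpha'\,\pi\oint_{\partial\mathcal D}*dw_0=4\pi^2\alpha'\,k\,\mu(\mathcal D). \label{flux}
\end{equation}
Let $w_0=\frac1k\log|F|^2$. Then the background is smooth on $M_F$, and (\ref{flux}) counts the zeros of $F$ in $\mathcal D$. To prove completeness, note that $|\nabla w|^2\le4Y(B-1)$ gives
\[
|dw|_g^2=4A+|\nabla w|^2/B\le4,\qquad g\ge|dv|^2 .
\]
On a path of finite length, $v$ and $w$ are therefore bounded, and so is $s\le e^w$. The function $G$ is upper semicontinuous on $\C^2$ and vanishes at the removed points. The path thus stays in a compact subset of $M_F$, and $g$ is complete. Each zero of $F$ gives an end, along which $e^{2\Phi}\ge1/G$ diverges.

\paragraph{Quantization.}
Conversely, suppose that the background on $\C^2\setminus(\{0\}\times K)$ is complete and has quantized flux. We first show that $K$ has one-dimensional Hausdorff measure zero. Otherwise, by the density theorem \cite[Theorem 6.9]{M}, there is $v\in K$ such that discs of radius $r\le1$ about $v$ have $\mu$-measure at most $Cr$. The Riesz representation shows that $w_0(v)$ is finite. With $\log(1+x)\le\sqrt x$, it also shows that $w_0\le w_0(v)+C\sqrt d$ within a small distance $d$ of $v$. Concavity and (\ref{local}) with $d=s^{1/4}$ then give
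\[
A(v,s)\le e^{-w_0(v)}G(v,s)-1\le Cs^{1/8}.
\]
The radial path to $(0,v)$ has finite length $\int_{-\infty}^0\sqrt A\,dt$, contradicting completeness.

It follows that almost every circle about a point $v\in K$ misses $K$. By (\ref{flux}), $k\mu$ gives the enclosed discs positive integer masses. These are monotone in the radius, hence constant for small radii. So $v$ is isolated in $K$ and carries an integer mass. Weierstrass' theorem provides an entire $F$ with these zeros. The function $kw_0-\log|F|^2$ is harmonic and can be absorbed into $F$. This proves (c).

\paragraph{Examples.}
If $F$ has order less than two, then $\rho(m)^2/m$ grows at least like a positive power of $m$, and (\ref{test}) holds for every $k$. Polynomials give any finite number of fivebranes, at arbitrary points of the tip and with arbitrary positive integer charges.

At order two, suppose that
\[
\log\max_{|v|=r}|F|\sim\frac{\tau\,r^2}{\log\log r},\qquad\tau>0 .
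\]
Then $\rho(m)^2/m\sim(k/2\tau)\log\log m$, and the admissible solution exists if and only if $\tau\le k/2$. A doubly periodic array of fivebranes is excluded, since Jensen's formula makes $\rho(m)^2/m$ bounded. On the other hand,
\[
F(v)=\prod_{j\ge2}\Big(1-\frac{v^4}{(j\log j)^2}\Big)
\]
has $\log\max_{|v|=r}|F|=O(r^2/\log r)$ and is allowed for every $k$. Its zeros satisfy $\sum|v_i|^{-2}=\infty$. So there are configurations for which the harmonic function of the critical solution \cite{CHS} diverges while the non-critical background exists.

An isomorphism of the data $(g,I,J,d\Phi)$ preserves $V$, $\xi$ and the limiting flat metric. It therefore shifts $t$ and acts on $v$ by a Euclidean motion. Two functions $F$ give the same background only if they agree up to such a motion and a constant factor, so the family is infinite-dimensional. If $F$ is a polynomial with at least two distinct zeros, $\xi$ generates the only continuous symmetry of these data.

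\section{Conclusions}

The duals of four-dimensional K\"ahler backgrounds with $\delta c>0$ include a large class of smooth and complete spaces. Among admissible solutions, those which are complete and have quantized flux are labelled by the entire functions passing the test (\ref{test}), up to a constant phase. They can have any finite or countable number of throats. The examples with a single continuous symmetry show that completeness forces no symmetry beyond the one given by the field equations.

Our classification does not cover spaces in which $|\xi|>1$ somewhere, in which the $v$-directions collapse at weak coupling, or in which $IV$ and $JV$ are independent. We have also not addressed higher orders in $\alpha'$. It would be interesting to identify exact superconformal theories in which $F$ appears as a holomorphic coupling.

\end{document}
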